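\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Optimization of the Coulomb glass by thermal cycling:\\
guaranteed accuracy at nearly optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal cycling is known from numerical experiments to be an efficient
search method for low-energy states of the Coulomb glass. We prove that
it is an approximation scheme for this problem, for unscreened
interaction and arbitrary site energies. The reason is that every state
of $N$ sites which is stable against rearrangements of diameter $\ell$
lies within $6N/(5\ell)$ of the ground state energy. With a new quench,
based on comparing multipole moments, the algorithm reaches a mean error
$\varepsilon$ per site in $N(\log N)^{O(1)}\,2^{O(\varepsilon^{1-d})}$
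operations on lattices of dimension $d=2,3$. The same quench finds exact
ground states of random samples in subexponential time. For $d=3$, under
the exponential time hypothesis, no algorithm can lower the exponent $2$
of $1/\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Rugged energy landscapes are common to disordered solids and to
combinatorial optimization. Since their lowest points are hard to
locate, they are mostly explored by heuristics such as simulated
annealing \cite{SA}. Thermal cycling \cite{TC} alternates short heating
periods with quenches and keeps the best state obtained. M\"obius,
Hoffmann, and Sch\"on \cite{MHS} reported that it clearly outperforms
annealing for the traveling salesman problem and for the Coulomb glass,
and they stressed the role of complex moves in the quench. Later
benchmarks on Ising problems confirmed its efficiency \cite{Barzegar}.
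This evidence is numerical. For the Coulomb glass \cite{ES}, it concerns
a sample of 1000 sites and quenches changing up to four occupations at
once \cite{MHS}. It does not tell how far from the ground state the
search may end in a large sample, or what a prescribed accuracy costs.

For short-range problems, such questions can be answered by cutting the
sample into blocks \cite{Baker,BBT}, and local search with large moves
is known to approximate several geometric problems \cite{MR}. The $1/r$
interaction, however, is not summable. Two neighboring blocks of side
$\ell$ can interact with an energy of order $\ell^{2d-1}$, far more than
their volume. Exact solvers exist for small arrangements of charges
\cite{DWW}. Approximation algorithms have been studied for the selection
of points of minimum Riesz energy \cite{EA}, but a fixed relative error
of the total repulsion, which is of order $N^{2-1/d}$ here, would not
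control the energy per site. On the negative side, Navarro and Emmerich
\cite{NE}, extending Ref.\ \cite{Emm}, recently proved that placing ions
optimally on prescribed sites is NP-hard.

Here we show that thermal cycling reaches any fixed accuracy per site in
polynomial time, for every sample. We then construct a quench which
makes the effort nearly linear in $N$ and exponential only in the
surface of the rearranged region. Finally, we show that in three
dimensions this dependence on the accuracy is essentially the best
possible among all algorithms, assuming the exponential time hypothesis.
To our knowledge, neither the upper bounds nor a matching lower bound
were known for the Coulomb glass.

\section{Thermal cycling algorithm}

We consider the sites $\{0,\dots,M-1\}^d\subset\mathbb{Z}^3$, with $d=2$
or $3$, $N=M^d$, and open boundaries. The energy of the occupations
$n_i\in\{0,1\}$ is
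\begin{equation}
E(n)=\sum_i\phi_i n_i+\sum_{i<j}\frac{n_in_j}{r_{ij}}\,. \label{E}
\end{equation}
The real numbers $\phi_i$ are arbitrary. They include the disorder, the
potential of a compensating background, and the chemical potential of a
reservoir with which particles are exchanged. We write $E_0$ for the
ground state energy and $\Delta(n)=E(n)-E_0$. Brackets
$\langle\cdot\rangle$ denote the mean over the random choices of an
algorithm, for a fixed sample. Effort is counted in arithmetic
operations.

The search starts from the state with $n_i=1$ exactly if $\phi_i<0$.
This state minimizes the first sum in (\ref{E}), so that
$\Delta\le N^2/2$. A cycle heats the current state by single-site
Metropolis steps, quenches it by a procedure which does not raise the
energy, and accepts the result if it improves on the current state.

For an integer $\ell\le M$, we define {\it windows} as the nonempty
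intersections of the sample with the cubes $\ell b+[0,2\ell)^3$,
$b\in\mathbb{Z}^3$. There are $P\le 27N/\ell^d$ of them, each with at
most $K=(2\ell)^d$ sites. Let $G_W(n)\ge0$ be the largest energy gain
obtainable from $n$ by changing occupations only inside the window $W$.
Our first result says that large moves remove all high local minima.

\begin{theorem}\label{local}
For arbitrary distinct site positions in $\mathbb{R}^3$ and arbitrary
$\phi_i$, a state which cannot be lowered by changes within a set of
diameter at most $\ell$ has $\Delta\le 6N/(5\ell)$. On the lattice,
every state satisfies
\begin{equation}
\Delta(n)\le\frac{6N}{5\ell}+16\sum_W G_W(n)\,. \label{main}
\end{equation}
\end{theorem}

The proof uses Onsager's smearing of charges \cite{Ons} and the
localization of the Coulomb potential into balls of random size
\cite{Gregg}, a relative of the Graf--Schenker inequality \cite{GS}. The
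point is to apply this localization to the {\it difference} between the
given state and a ground state.

\begin{pf}
Let $U_\ell(r)$ be the Coulomb energy between two unit charges, each
spread uniformly over a ball of diameter $\ell$, with centers at
distance $r$. This kernel is positive semidefinite, equals $1/r$ for
$r\ge\ell$, and has $U_\ell(0)=12/(5\ell)$. The relative overlap of two
balls of diameter $a$ is
\[
g_a(r)=1-\frac{3r}{2a}+\frac{r^3}{2a^3}\quad(r\le a),\qquad
g_a(r)=0\quad(r>a).
\]
Thus $U_\ell$ is the potential of the charge density
$\rho(r)=6g_\ell(r)/(\pi\ell^3)$. Writing
$\rho(r)=-\int_r^\ell\rho'(a)\,da$, we see that $\rho$ is a mixture of
uniform unit charges on balls of {\it radius} $a\in(0,\ell)$, with
probability density $w(a)=12a^3(\ell^2-a^2)/\ell^6$. The potential of
such a ball is $(3a^2-r^2)/(2a^3)$ inside and $1/r$ outside, that is,
$[1-g_a(r)]/r$. Hence
\begin{equation}
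U_\ell(r)=\frac{1-g(r)}{r}\,,\qquad g(r)=\int_0^\ell w(a)g_a(r)\,da\,.
\label{U}
\end{equation}

To open balls $B$ of {\it diameter} $a$ and center $z$, we give the
measure $d\mu=6w(a)(\pi a^3)^{-1}da\,d^3z$. The balls containing a given
site have measure 1, and those containing two sites $i,j$ have measure
$g(r_{ij})$.

Let $n+\delta$ be a ground state, and let $\delta_B$ be the restriction
of $\delta$ to $B$. With $e_i=\phi_i+\sum_{j\ne i}n_j/r_{ij}$, we have
\[
-\Delta(n)=\sum_ie_i\delta_i+\sum_{i<j}\frac{\delta_i\delta_j}{r_{ij}}\,,
\]
and the same expansion holds for $E(n+\delta_B)-E(n)$. Integrating the
latter and using (\ref{U}) gives
\begin{align}
\int[E(n)-E(n+\delta_B)]\,d\mu
&=\Delta(n)+\sum_{i<j}\delta_i\delta_jU_\ell(r_{ij})\nonumber\\
&\ge\Delta(n)-\tfrac12U_\ell(0)\sum_i\delta_i^2
\ \ge\ \Delta(n)-\frac{6N}{5\ell}\,. \label{id}
\end{align}
For a stable state the left-hand side is not positive, which proves the
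first claim. A ball with center in $\ell b+[\ell/2,3\ell/2)^3$ lies in
the cube $\ell b+[0,2\ell)^3$, so that its gain is at most the
corresponding $G_W$. These balls have measure $48/\pi<16$. Summing over
$b$ yields (\ref{main}).
\end{pf}

Inequality (\ref{main}) turns local progress into geometric convergence.
Put $\eta=\ell^{d-1}/2000$. Suppose that, for some $0<\chi\le1$, a cycle
starting from any state $n$ has a mean gain of at least
\begin{equation}
\chi\Big[\frac1P\sum_WG_W(n)-\eta\Big]. \label{gain}
\end{equation}
Since $6N/(5\ell)+16P\eta\le3N/(2\ell)$, the next state $n'$ then obeys
\[
\langle\Delta(n')\rangle-\frac{3N}{2\ell}\le
\Big(1-\frac{\chi}{16P}\Big)\Big(\Delta(n)-\frac{3N}{2\ell}\Big).
\]
With the initial bound $N^2/2$, this implies
\begin{equation}
\langle\Delta\rangle\le\frac{2N}{\ell}\qquad\text{after}\quad
\Big\lceil\frac{16P}{\chi}\ln(N\ell)\Big\rceil\ \text{cycles}.
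\label{conv}
\end{equation}

Heating which is terminated early already provides such a gain, whatever
the quench. We stop it after $k$ successful Metropolis steps, with $k$
drawn uniformly from $1,\dots,K$. It acts either on the whole sample, in
which case we set $R=N$, or on a uniformly chosen window, in which case
$R=K$.

\begin{theorem}\label{plain}
If all heating temperatures are at least $T>0$, then (\ref{conv}) holds
with $\chi=K^{-1}(Re^{V/T})^{-K}$, where $V=O(\ell^{d-1})$. For fixed
$\ell$ and $T$, the number of cycles is thus polynomial in $N$. With
heating in windows it is $O(N\log N)$.
\end{theorem}

\begin{pf}
Let $V=O(\ell^{d-1})$ bound $\sum_{j\in W,\,j\ne i}1/r_{ij}$ for all
windows $W$ and all $i\in W$. Fix a window with $G_W(n)>0$, and let
$\tilde n$ realize this gain. Change the at most $K$ sites where $n$ and
$\tilde n$ differ, one after another. If a site $i$ is changed last,
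this step does not raise the energy, because $\tilde n$ is optimal in
$W$. At any earlier stage, the cost of changing $i$ differs from that
value by at most $V$. Hence every step of the sequence has an acceptance
probability of at least $e^{-V/T}$. It is therefore the next successful
step with probability at least $e^{-V/T}/R$.

Including the choice of $k$, a heating of $W$ or of the whole sample
ends in $\tilde n$ with probability at least $\chi$. The cycle then
gains at least $G_W(n)$, and it never loses energy. The mean gain is
thus at least $\chi P^{-1}\sum_WG_W$ for heating in windows, and at
least $\chi\max_WG_W$ otherwise. Both imply (\ref{gain}).
\end{pf}

Successful steps can be drawn without rejections \cite{BKL}, so each
heating takes polynomial time. However, $1/\chi$ is at least exponential
in the volume of a window, as is the cost of trying all its
configurations.

A better quench follows from the fact that the interior of a block acts
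on the outside only through a few multipole moments. Among block
configurations with equal moments, only the lowest needs to be kept. The
procedure below combines the hierarchy of multipole methods
\cite{BH,GR} with dynamic programming over nested cubes, as used for the
traveling salesman problem \cite{Arora,KNW}.

\begin{lemma}\label{quench}
Consider (\ref{E}) on a $d$-dimensional cube whose side $L$ is a power
of two. Some sites may be forced to be empty. For every integer $q\ge1$,
a configuration within $O(2^{-q}L^{d-1})$ of the minimum can be found in
$2^{O(q^4L^{d-1})}$ operations. The constants do not depend on the
$\phi_i$.
\end{lemma}

\begin{pf}
Take a lattice cube of side $s$ and center $c$, a site $x$ in it, and a
point $y$ with $|y-c|\ge2s$. Then $|x-c|\le s$. By the Legendre
expansion, $1/|x-y|$ equals a polynomial in $x$ of degree less than $p$,
up to an error of at most
\begin{equation}
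\frac{2s^p}{|y-c|^{p+1}}\,. \label{multi}
\end{equation}
For $p\ge4$, the sum of (\ref{multi}) over all $x$ in the cube and all
such $y\in\mathbb{Z}^d$ is $O(s^{2d-1}2^{-p})=O(s^52^{-p})$.

Now halve the given cube repeatedly in all directions. Let $A$ be a
subcube of generation $j$, with side $\lambda=2^{-j}L\ge2$, and put
$q_j=q+2j$. Subdivide $A$ in the same way until each piece either is a
single site or has its center at least twice its side away from
$\mathbb{Z}^d\setminus A$. The parent of a piece of side $s$ fails this
test, so the piece lies within $O(s)$ of the surface of $A$. There are
therefore $O((\lambda/s)^{d-1})$ pieces of side $s$.

The {\it signature} of a configuration of $A$ lists the occupations of
the single-site pieces and, for each piece of side $s\ge2$, all monomial
moments of its occupations of degree less than $p_s=q_j+5\log_2s$.
Coordinates are counted from a corner of the piece. There are at most
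$p_s^3$ such moments, and each is an integer between 0 and $s^{p_s+2}$.
The logarithm of the number of signatures is thus
\begin{equation}
O\Big(\sum_{s=1,2,4,\dots}(\lambda/s)^{d-1}p_s^4\log(2s)\Big)
=O(q_j^4\lambda^{d-1})=O(q^4L^{d-1})\,. \label{count}
\end{equation}
For two configurations with the same signature, the interaction energies
with any configuration outside $A$ differ by at most
\begin{equation}
O\Big(\sum_{s=2,4,\dots}(\lambda/s)^{d-1}s^52^{-p_s}\Big)
=O(2^{-q_j}\lambda^{d-1})\,. \label{err}
\end{equation}

We build a list of configurations for every subcube, from small to
large. For a single site, the list contains its allowed occupations. For
a larger cube $A$, we form all combinations of entries from its $2^d$
children. For each signature which occurs, we keep a combination of
lowest internal energy, that is, of lowest value of (\ref{E}) restricted
to $A$. The output is the lowest entry for the whole cube. By
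(\ref{count}), the effort is $2^{O(q^4L^{d-1})}$.

To bound the error, start from a minimizing configuration and pass
through the subcubes from small to large. On reaching $A$, the
configuration in $A$ is a combination of entries of its children.
Replace it by the retained entry with the same signature. This raises
the total energy by at most (\ref{err}). At the end we hold an entry of
the final list, and the accumulated increase is
\[
O\Big(\sum_{j\ge0}2^{dj}\,2^{-q-2j}(2^{-j}L)^{d-1}\Big)
=O(2^{-q}L^{d-1})\,.
\]
\end{pf}

\section{Applications}

We first apply the new quench to the search for low-energy states and
for ground states.

\begin{theorem}\label{fast}
Let $d=2$ or $3$.

(a) For every sample and every $0<\varepsilon\le1$, thermal cycling with
the quench of Lemma \ref{quench} reaches
$\langle\Delta\rangle\le\varepsilon N$ in
$N(\log N)^{O(1)}\,2^{O(\varepsilon^{1-d})}$ operations.

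(b) If the $\phi_i$ are independent, with probability densities bounded
by $f_0$, a single quench of the whole sample finds the exact ground
state in $2^{O(N^{1-1/d}\log^4N)}$ operations, with probability at least
$1-2f_0/N$ over the disorder.
\end{theorem}

\begin{pf}
(a) Let $\ell$ be the power of two with
$2/\varepsilon\le\ell<4/\varepsilon$, and assume first that $\ell\le M$.
In each cycle, choose a window $W$ uniformly, heat it by at most $K$
successful steps, and quench it by Lemma \ref{quench} with $L=2\ell$.
The potential of the charges outside $W$ is included in the site
energies. A sufficiently large constant $q$ makes the error at most
$\eta/2$, at a cost of $2^{O(\ell^{d-1})}$.

It suffices to know the outside potential to within $\eta/(4K)$ at each
site of $W$. All energies compared in the cycle are then correct to
$\eta/4$, up to a common constant, and the true gain is at least
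$G_W-\eta$. Hence (\ref{gain}) holds with $\chi=1$, and by (\ref{conv})
we need $O(N\ell^{-d}\log N)$ cycles.

The potential is obtained by a standard tree code \cite{BH,GR}. We store
the moments of degree less than $p=O(\log N)$ for all dyadic subcubes of
the sample. An occupation change affects $O(\log N)$ of them. Seen from
any site, the sample splits into $O(\log N)$ single sites and cubes to
which (\ref{multi}) applies, with a total error of at most $2^{1-p}N$.
The contribution of $W$ is subtracted directly. Updates and evaluations
of the stored potential thus cost $(\log N)^{O(1)}$ each, which gives
the stated effort.

If $\ell>M$, we embed the sample in a cube of side $L<2M$ and quench it
once. An error of at most $N/\ell$ requires $q=O(\log(2\ell/M))$, and
then $q^4L^{d-1}=O(\ell^{d-1})$.

(b) With $q=O(\log N)$, Lemma \ref{quench} gives $\Delta\le N^{-2}$. We
use the familiar isolation argument \cite{BV}. If two different states
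have $\Delta\le N^{-2}$, then for some site $i$ the minima of $E$ under
the constraints $n_i=1$ and $n_i=0$ differ by at most $N^{-2}$. This
difference equals $\phi_i$ plus a quantity independent of $\phi_i$. The
event therefore has probability at most $2f_0N^{-2}$ for each $i$.
\end{pf}

It is natural to ask whether annealing, or any other method, can do
substantially better. The exponential time hypothesis (ETH) states that
3-SAT with $v$ variables cannot be solved in time $2^{o(v)}$ \cite{IPZ}.
We take it to include randomized algorithms.

\begin{theorem}\label{hard}
Assume ETH, and let $d=3$ and $0<\alpha<2$. No algorithm reaches
$\langle\Delta\rangle\le\varepsilon N$ for all samples and all
$\varepsilon$ in time $N^{O(1)}2^{O(\varepsilon^{-\alpha})}$. No
algorithm reaches $\langle\Delta\rangle\le1$ for all samples in time
$2^{O(N^{\alpha/3})}$.
\end{theorem}

We use the following standard consequence of the sparsification lemma
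\cite{IPZ}, Dinur's PCP theorem of quasilinear size \cite{Dinur}, and
the linear-size reductions to maximum cut at bounded degree
\cite{PY,AK}. There are constants $\theta>0$ and $k_0$ for which the
following task needs, under ETH, more than $2^{O(m^\beta)}$ time for
every $\beta<1$. Given a graph with $m$ vertices and degrees at most
$k_0$, and an integer $c_0$, distinguish a maximum cut of at least $c_0$
edges from one of at most $c_0-\theta m$ edges.

We encode the cut in wires of quadrupoles, a device also used in Refs.\
\cite{Emm,NE}. A sharp exponent requires packing the wires almost
densely into three dimensions, as in orthogonal graph drawing
\cite{ESW}. This is possible because the quadrupoles of our wires
alternate in sign, which cancels the coupling between distant wires.

\begin{pf}
Fix a small $\nu\in(0,1/5)$ and a large integer $\kappa$, and put
$D=\lceil m^\nu\rceil$. All estimates are for $m\to\infty$.

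{\it Layout.} Label the vertices by distinct integer pairs $(x,y)$ with
$0\le x,y<\lceil\sqrt m\rceil$, and orient each edge as
$(x,y)\to(x',y')$. Greedy coloring assigns integers $0\le h\le O(\sqrt m)$
to the edges such that edges with the same $h$ differ both in $y$ and in
$x'$. Represent a vertex by a vertical segment over $(2x,2y)$ which
spans all heights used. Represent an edge by the five segments joining
\begin{gather*}
(2x,2y,2h),\quad(2x,2y+1,2h),\quad(2x'+1,2y+1,2h),\\
(2x'+1,2y+1,2h+1),\quad(2x'+1,2y',2h+1),\quad(2x',2y',2h+1).
\end{gather*}
Paths with different $h$ lie at different heights. Paths with equal $h$
lie in disjoint strips, at height $2h$ because of $y$ and at height
$2h+1$ because of $x'$. By parity, a path touches vertex segments only
at its ends. Thus two segments meet only if they are consecutive along
the connection between two vertices, and then they are perpendicular.
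All other pairs are at least 1 apart.

Magnify the drawing by $4D^2$, and prolong every segment by $D^2$ at
both ends. Shift the segments parallel to the $x$, $y$, and $z$ axes by
$\kappa D$ in the $y$, $z$, and $x$ directions, respectively. We call
the resulting $O(m)$ segments {\it rods}. Rods whose segments met now
{\it cross} at distance $\kappa D$. All other pairs are more than
$\frac32D^2$ apart.

At each point of $D\mathbb{Z}^3$ on a rod we place a {\it cell},
consisting of the four nearest lattice sites in the plane perpendicular
to the rod. The middle cell of the first rod of an edge may be omitted,
as specified below. Everything fits into a cube with
$N=O(m^{3/2}D^6)$ sites.

Sites outside the cells get $\phi_i=1$. They are empty in every ground
state, since all interactions are repulsive. Cell sites get
$\phi_i=-\frac12\sum_{j\ne i}1/r_{ij}$, the sum running over cell sites.
With $\sigma_i=2n_i-1$, the energy then equals $H/4$ plus a known
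constant, where $H=\sum_{i<j}\sigma_i\sigma_j/r_{ij}$ on the cell sites.

{\it Cells.} Call a cell good if its four signs alternate around it. A
good cell has energy $1-2\sqrt2$, and every other cell has at least
$-1$. The potential of a good cell is $O(r^{-3})$, and the interaction
of two good cells is $O(r^{-5})$.

Suppose that $\sigma$ has $N_b$ bad cells. Write
$\sigma=\bar\sigma+\delta$, where $\bar\sigma$ is good everywhere and
$\delta$ vanishes outside the bad cells. The difference
$H(\sigma)-H(\bar\sigma)$ has three parts. The internal cell energies
contribute at least $(2\sqrt2-2)N_b$. The interaction of $\delta$ with
$\bar\sigma$ in other cells is $O(N_bD^{-3}\log m)$. In the interaction
of $\delta$ with itself between different cells, we may replace $1/r$ by
$U_{D-2}(r)$. Positive semidefiniteness bounds this part from below by
$-32U_{D-2}(0)N_b$. The sum is positive if $N_b>0$. So all cells of a
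ground state are good, and each is described by an amplitude $u=\pm1$.

{\it Rods.} Two cells of one rod at distance $z=kD$ interact with energy
$uu'Q_k$, where
\[
Q_k=\frac4z-\frac8{\sqrt{z^2+2}}+\frac4{\sqrt{z^2+4}}
=\frac{12}{(z^2+\xi)^{5/2}}\,,\qquad 0<\xi<4 .
\]
Call two successive cells with equal amplitudes a {\it wall}, also when
they are separated by the omitted cell. A rod without walls has two
states, labeled $\tau=\pm1$. Relative to these, the energy of a pair of
cells can change only if a wall lies between them.

An ordinary wall costs $2Q_1$. It lies between at most $k$ pairs at
distance $kD$, $k\ge2$, each of which gains at most $2Q_k$. A wall at
the omitted cell costs $2Q_2$ and lies between at most $k-1$ pairs at
distance $kD$, $k\ge3$. Since $\sum_{k\ge2}k^{-4}<0.09$ and
$\sum_{k\ge3}(k-1)k^{-5}<0.015$, a total of $N_w$ walls raises the
internal energy of the rods by at least $N_wD^{-5}/3$.

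{\it Crossings.} For any amplitudes, the interaction of two crossing
rods is bounded in modulus by
\begin{equation}
CD^{-5}\sum_{a,b\in\mathbb{Z}}(a^2+b^2+\kappa^2)^{-5/2}
\le C'\kappa^{-3}D^{-5}, \label{abs}
\end{equation}
with absolute constants $C,C'$. For two infinite alternating rods it is
$\pm J\tau\tau'$. The planar Fourier transform of $1/r$ at height $z$ is
$2\pi e^{-z|{\bf k}|}/|{\bf k}|$, so Poisson summation gives
\[
J=\frac{8\pi}{D^2}\sum_{{\bf k}\in\frac\pi D(2\mathbb{Z}+1)^2}
(\cosh|{\bf k}|-\cos k_1)(\cosh|{\bf k}|-\cos k_2)\,
\frac{e^{-\kappa D|{\bf k}|}}{|{\bf k}|}\,.
\]
All terms are positive, and both brackets exceed $|{\bf k}|^2/2$. The
term ${\bf k}=(\pi/D,\pi/D)$ alone shows that $J\ge e^{-5\kappa}D^{-5}$.
The rod ends and the omitted cells are at least $D^2/2$ away from every
crossing. By the tail of the sum in (\ref{abs}), actual crossing rods
without walls therefore interact with energy $\pm J\tau\tau'+O(D^{-8})$.

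The rods of an edge connect two vertex rods through six crossings.
Omitting the middle cell of the first rod reverses the sign of exactly
one of them. We make this choice so that the six terms
$\pm J\tau\tau'$, minimized over the five inner rods, sum to $-6J$ if
the vertex rods have opposite $\tau$, and to $-4J$ otherwise.

{\it Distant rods.} Number the positions along a rod by integers $a$,
and set $u_a=0$ where there is no cell. With
$(\nabla u)_a=u_a-u_{a-1}$ and the constant $p=\lceil9+3/\nu\rceil$,
decompose
\[
u=v+2^{-p}\nabla^pu .
\]
On an alternating stretch, $\nabla u=2u$. Hence $v$ vanishes except
within $p$ positions of a wall, a rod end, or an omitted cell. Moreover
$|v_a|\le2$. Altogether, $v$ is nonzero at $O(N_w+m)$ positions.

Insert this decomposition into the interaction of non-crossing rods. All
positions involved are at least $D^2$ apart. The terms containing only
$v$ sum to at most
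\[
O(N_w+m)\sum_{y\in D\mathbb{Z}^3,\ |y|\ge D^2}|y|^{-5}
=O((N_w+m)D^{-7})\,.
\]
In the remaining terms, summation by parts moves $\nabla^p$ onto the
Coulomb kernel. A $p$th difference of $1/r$ with step $D$, taken at
distances of at least $D^2$, is $O(D^{-p})$. There are $O(m^3D^2)$ pairs
of positions, so these terms sum to $O(D^{-7})$.

{\it Ground state energy.} Assign an arbitrary $\tau$ to each rod with
walls. There are at most $N_w$ such rods, each with at most
$\max(k_0,2)$ crossings. We fix $\kappa$ so large that, by (\ref{abs}),
replacing their crossing energies by $\pm J\tau\tau'$ causes an error of
at most $N_wD^{-5}/6$. The cost $N_wD^{-5}/3$ of the walls exceeds this
error together with the term $O(N_wD^{-7})$. States without walls
realize every choice of the $\tau$. Consequently
\begin{equation}
\min H=H_{\rm rods}-4J\,(\text{number of edges})
-2J\,(\text{maximum cut})+O(mD^{-7})\,, \label{cut}
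\end{equation}
where $H_{\rm rods}$ is the total energy of the isolated rods without
walls. Both $H_{\rm rods}$ and $J$ can be computed to inverse polynomial
precision in polynomial time. Rounding the $\phi_i$ to multiples of
$N^{-2}$ is harmless.

By (\ref{cut}), the values of $E_0$ in the two cases of the cut problem
lie on opposite sides of a known interval of length
$(\frac12-o(1))\theta mJ$. Choose $\varepsilon N=\theta mJ/16$. An
algorithm with $\langle\Delta\rangle\le\varepsilon N$ returns, with
probability at least $3/4$, a state with $\Delta\le\theta mJ/4$. The
energy of this state decides the case. Since $mJ\to\infty$, the same
holds if $\langle\Delta\rangle\le1$. Finally,
\[
1/\varepsilon=O(m^{1/2+11\nu})\,,\qquad N^{1/3}=O(m^{1/2+2\nu})\,.
\]
For $\nu$ small enough, either of the excluded running times would thus
solve the cut problem in time $2^{O(m^\beta)}$ with $\beta<1$.
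\end{pf}

Theorems \ref{fast} and \ref{hard} together determine, under ETH, the
worst-case effort for the three-dimensional Coulomb glass. Up to factors
polynomial in $N$, it is $2^{\varepsilon^{-2+o(1)}}$, and thermal
cycling attains it. In this variant the guarantee comes from the quench,
whereas in Theorem \ref{plain} it comes from the heating.

The scope of these results is limited in several respects. We have not
shown that simulated annealing is slower, only that under ETH no
schedule can have a better worst-case exponent. The hard samples are
specially constructed, and random ones may be much easier. The constants
in Lemma \ref{quench} are large, and no numerical tests have been made.
The lower bound for $d=2$, periodic boundaries, and the case of a fixed
particle number remain to be investigated.

\end{document}
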